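\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mob}{M\ddot{o}b}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
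\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}

\title{A wave packet proof of the non-unitary Bisognano-Wichmann property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tener showed that the Bisognano-Wichmann property holds for all M\"obius-covariant Wightman conformal field theories on the circle, unitary or not.
We give a short proof of this theorem from the axioms.
Expanding the test functions in Gaussian wave packets, we write the required analytic continuation as one absolutely convergent integral.
No approximation by holomorphic test functions and no maximum principle are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Bisognano and Wichmann \cite{BW75,BW76} discovered that, on vectors created from the vacuum by fields in a wedge, the boosts preserving the wedge can be continued to the imaginary parameter $i\pi$, where they implement the adjoint operation up to a reflection.
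Versions for unitary conformal field theories (CFTs) were proven in \cite{BSM90,BGL93,GF93}, and related results without positivity, in other frameworks, appear in \cite[\S4.1]{BEM98} and \cite{Got}.
Tener \cite{Ten25} established the property for the possibly non-unitary Wightman CFTs of \cite{CRTT}, which correspond to M\"obius vertex algebras generated by quasiprimary vectors.
The purpose of this article is to give a simpler proof of his theorem.

Let $(\cF,\cD,U,\Omega)$ be such a theory (see Section~\ref{sec: background} for definitions).
Write $I_\pm = \{z \in S^1 : \pm \Im z > 0\}$, and let $\cP(I_\pm)$ be the unital algebra generated by the smeared fields $\varphi(f)$ with $\supp f \subset I_\pm$.
The role of the boosts is played by
\[
V_t = U(v_t), \qquad v_t(z) = \frac{\cosh(t/2)z - \sinh(t/2)}{-\sinh(t/2)z + \cosh(t/2)},
\]
and $\widetilde V_{\pm i\pi}$ denotes the analytic continuation of $V_t$, tested against all continuous linear functionals on $\cD$ (Definition~\ref{def: V}).
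The main result is \cite[Thm.~A]{Ten25}, which we prove as Theorem~\ref{thm: main}.

\begin{thmalpha}[Tener]\label{thm: A}
We have $\cP(I_\pm)\Omega \subset D(\widetilde V_{\pm i\pi})$.
For fields $\varphi_j \in \cF$ of conformal dimensions $d_j$ and test functions $f_j$ supported in $I_\pm$,
\[
\widetilde V_{\pm i\pi}\, \varphi_1(f_1) \cdots \varphi_k(f_k)\Omega = (-1)^{\sum d_j} \varphi_k(f_k \circ z^{-1}) \cdots \varphi_1(f_1 \circ z^{-1})\Omega.
\]
\end{thmalpha}

When adjoints are available this takes its traditional form \cite[Thm.~B]{Ten25}, which is Theorem~\ref{thm: BW} below.

\begin{thmalpha}[Tener]\label{thm: B}
Suppose that the theory has an invariant nondegenerate Hermitian form with PCT operator $\theta$, and let $V_{\pm i\pi}$ be the continuation of $V_t$ tested against this form.
Then every $x \in \cP(I_\pm)$ satisfies $x\Omega \in D(V_{\pm i\pi})$ and $V_{\pm i\pi}x\Omega = \theta x^*\Omega$.
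\end{thmalpha}

The proof in \cite[\S3]{Ten25}, which builds on notes of Henriques \cite{Hen14}, has an algebraic part and an analytic part.
The algebraic part verifies the formula for holomorphic test functions, using positivity of the energy and locality.
It is brief, and we keep it (Lemma~\ref{lem: reflection}).
Most of the work lies in the passage to arbitrary test functions.
There one proves that holomorphic test functions are dense, estimates differences of correlation functions on the real line, carries the estimate into a strip with the maximum principle, and takes a limit \cite[Lem.~3.4, 3.8, 3.9 and Thm.~3.10]{Ten25}.

We replace these four steps by a formula.
In the coordinate $s$ on $I_+$ in which $v_t$ is a translation, Fourier inversion writes any test function as a superposition of wave packets $e^{-s^2+ips}$.
A packet can be translated by any complex number $t+iy$, at the cost of a factor $e^{py}$ in its size.
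A correlation function of $k$ translated packets, with total frequency $\sigma = p_1 + \cdots + p_k$, is therefore at most $e^{\sigma y}$ times a polynomial in the $p_j$.
The algebraic identity expresses the same correlation function through packets translated by $t + i(y-\pi)$, so it is also at most $e^{\sigma(y-\pi)}$ times a polynomial.
For $0 \le y \le \pi$ one of the two exponentials is at most $1$.
Hence the superposition converges on the whole closed strip, and it is the analytic continuation.

Both tools are classical.
Gaussian wave packet expansions underlie the Gabor and Fourier-Bros-Iagolnitzer transforms (see \cite[Ch.~3]{Fol89}), and the comparison of two exponentials is the device which shows that the Laplace transform of a distribution has a convex domain (see \cite[Ch.~2]{SW64}).
Our contribution is the observation that together they reduce Theorem~\ref{thm: A} to its algebraic part.
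We use no results from \cite{Ten25} or \cite{CRTT}.

\section{Background}\label{sec: background}

\subsection{Wightman CFTs}

We follow the definitions of \cite{CRTT,Ten25}.
Let $\cD$ be a complex vector space, and let $\cF$ be a set of linear maps from $C^\infty(S^1)$ to the linear operators on $\cD$.
Write $\cD_\cF^*$ for the space of linear functionals $\lambda$ on $\cD$ for which all of the forms
\[
(f_1, \ldots, f_k) \mapsto \lambda\big(\varphi_1(f_1) \cdots \varphi_k(f_k)\Phi\big), \qquad \varphi_j \in \cF, \ \Phi \in \cD,
\]
are jointly continuous on $C^\infty(S^1)^k$.
This is the dual of $\cD$ for the $\cF$-strong topology, which will not be needed otherwise.
We say that $\cF$ acts \textbf{regularly} if $\cD_\cF^*$ separates points.
For $d \in \bbZ_{\ge 0}$, the group $\Mob = \operatorname{PSU}(1,1)$ acts on test functions by
\[
\beta_d(\gamma)f = (X_\gamma^{d-1} f) \circ \gamma^{-1}, \qquad X_\gamma(e^{i\vartheta}) = -i\tfrac{d}{d\vartheta} \log \gamma(e^{i\vartheta}).
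\]
Rotation by the angle $\vartheta$ is denoted $r_\vartheta$.

\begin{defn}
A \textbf{Wightman CFT} on $S^1$ consists of a family $\cF$ acting regularly on $\cD$, a representation $U$ of $\Mob$ on $\cD$, and a non-zero vector $\Omega \in \cD$, subject to:
\begin{enumerate}[{(W}1{)}]
\item \textbf{M\"obius covariance}: Each $\varphi \in \cF$ has a conformal dimension $d \in \bbZ_{\ge 0}$, meaning that $U(\gamma)\varphi(f)U(\gamma)^{-1} = \varphi(\beta_d(\gamma)f)$ for all $\gamma$ and $f$.
\item \textbf{Locality}: $[\varphi(f),\psi(g)] = 0$ for $\varphi,\psi \in \cF$ when $\supp f \cap \supp g = \emptyset$.
\item \textbf{Spectrum condition}: If $n<0$ and $U(r_\vartheta)\Phi = e^{in\vartheta}\Phi$ for all $\vartheta$, then $\Phi = 0$.
\item \textbf{Vacuum}: $U$ fixes $\Omega$, and the vectors $\varphi_1(f_1) \cdots \varphi_k(f_k)\Omega$ span $\cD$.
\end{enumerate}
\end{defn}

We fix a Wightman CFT from now on, and put $\bbS = \{\tau \in \bbC : 0 \le \Im \tau \le \pi\}$.

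\begin{defn}\label{def: V}
For $\Phi,\Psi \in \cD$, we say that $\Phi \in D(\widetilde V_{\pm i\pi})$ and $\widetilde V_{\pm i\pi}\Phi = \Psi$ if for each $\lambda \in \cD_\cF^*$ there is a continuous function $G_\lambda$ on the strip $\pm\bbS$, holomorphic in its interior, with
\begin{equation}\label{eqn: boundary values}
G_\lambda(t) = \lambda(V_t\Phi), \qquad G_\lambda(t \pm i\pi) = \lambda(V_t\Psi), \qquad t \in \bbR.
\end{equation}
\end{defn}

The function $G_\lambda$ is determined by its values on $\bbR$, so by regularity $\widetilde V_{\pm i\pi}$ is a well-defined linear operator on its domain.

\subsection{Smeared fields which annihilate the vacuum}

The spectrum condition enters only through the following standard fact, which corresponds to the creation axiom of a vertex algebra.

\begin{lem}\label{lem: vacuum}
Let $\varphi \in \cF$ have conformal dimension $d$, and let $f \in C^\infty(S^1)$.
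If $z^{d-1}f$ extends to a continuous function on the closed unit disk, holomorphic in the interior, then $\varphi(f)\Omega = 0$.
\end{lem}
\begin{proof}
The subspace $\cN = \{h \in C^\infty(S^1) : \varphi(h)\Omega = 0\}$ is closed by regularity and $\beta_d$-invariant by covariance.
It contains $z^n$ for $n \ge 1$ by (W3), as $U(r_\vartheta)$ multiplies $\varphi(z^n)\Omega$ by $e^{-in\vartheta}$.
Whenever it contains $z^n$, it also contains
\[
2\tfrac{d}{dt}\big|_{t=0}\, \beta_d(v_t)z^n = (d-1+n)z^{n-1} + (d-1-n)z^{n+1}.
\]
By downward induction, $z^n \in \cN$ for all $n \ge 1-d$.
The Fourier series of $f$ involves only these powers and converges in $C^\infty(S^1)$, so $f \in \cN$.
\end{proof}

\section{Analytic continuation by wave packets}\label{sec: continuation}

We begin by changing coordinates so that $v_t$ becomes a translation.
The map
\[
\zeta(s) = \frac{1+ie^s}{1-ie^s}
\]
is a homeomorphism from $\bbS$ onto the closed unit disk with $\pm 1$ removed, conformal in the interior.
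It takes $\bbR$ onto $I_+$.
For real $s$ and $t$, writing $\zeta(s) = e^{i\vartheta}$, we have
\begin{equation}\label{eqn: coordinate}
v_t(\zeta(s)) = \zeta(s+t), \qquad \zeta(s+i\pi) = \zeta(s)^{-1}, \qquad \frac{d\vartheta}{ds} = \sin\vartheta = \frac{1}{\cosh s}.
\end{equation}

Let $\cE$ be the Fr\'echet space of smooth functions $u:\bbR \to \bbC$ for which all of the norms
\[
\norm{u}_n = \max_{0 \le m \le n}\, \sup_{s \in \bbR}\, e^{n\abs{s}} |u^{(m)}(s)|
\]
are finite.
For $u \in \cE$, define a function $T_d u$ on $S^1$, vanishing outside $I_+$, by
\[
(T_d u)(\zeta(s)) = (\cosh s)^{1-d}u(s), \qquad s \in \bbR.
\]
Its $m$th derivative in $\vartheta$ is $(\cosh s \, \frac{d}{ds})^m\big[(\cosh s)^{1-d}u\big]$, which is bounded by a constant times $e^{-\abs{s}}\norm{u}_{m+2}$.
Hence $T_du$ is smooth, also at $\pm 1$, and $T_d:\cE \to C^\infty(S^1)$ is continuous.
For $\varphi \in \cF$ of conformal dimension $d$ we set
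\[
\varphi^+(u) = \varphi(T_d u), \qquad \varphi^-(u) = (-1)^d \varphi\big((T_d u) \circ z^{-1}\big).
\]
Covariance and locality now read as follows.

\begin{lem}\label{lem: axioms}
For $\varphi,\psi \in \cF$, $u,w \in \cE$ and $t \in \bbR$ we have
\[
V_t \varphi^\pm(u) V_t^{-1} = \varphi^\pm\big(u(\,\cdot - t)\big), \qquad [\varphi^+(u),\psi^-(w)] = 0.
\]
\end{lem}
\begin{proof}
By \eqref{eqn: coordinate}, $X_{v_t}(\zeta(s)) = \cosh(s)/\cosh(s+t)$, and so $\beta_d(v_t)T_du = T_d\big(u(\,\cdot - t)\big)$.
As $v_t$ commutes with $z \mapsto z^{-1}$, the first identity follows for both signs.
The second is (W2) when $u$ and $w$ have compact support.
It extends to $\cE$ by continuity and regularity, since $\chi(\,\cdot\,/L)u \to u$ in $\cE$ as $L \to \infty$ for any $\chi \in C_c^\infty(\bbR)$ equal to $1$ near $0$.
\end{proof}

\begin{defn}
The \textbf{wave packet} with frequency $p \in \bbR$ and center $\tau \in \bbC$ is
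\[
g_{p,\tau}(s) = e^{-(s-\tau)^2 + ip(s-\tau)}.
\]
\end{defn}

For real $s,t,y$ we have $\abs{g_{p,t+iy}(s)} = e^{py}e^{y^2-(s-t)^2}$, and differentiating $m$ times in $s$ multiplies $g_{p,\tau}$ by a polynomial of degree $m$ in $p$ and $s-\tau$.
Therefore
\begin{equation}\label{eqn: packet size}
\norm{g_{p,t+iy}}_n \le C_n\, e^{n\abs{t}}\, (1+\abs{p})^n\, e^{py}, \qquad p,t \in \bbR, \ \abs{y} \le \pi.
\end{equation}
The derivatives in $p$ and $\tau$ are also polynomial multiples of $g_{p,\tau}$, and so are locally bounded in each norm.
By Taylor's formula, $g_{p,\tau} \in \cE$ is continuous in $(p,\tau)$ and entire in $\tau$.

The next lemma is the argument of \cite[pp.~42--43]{Hen14}, as presented in \cite[Lem.~3.7]{Ten25}, applied to wave packets.

\begin{lem}\label{lem: reflection}
For $\varphi_j \in \cF$, $p_j \in \bbR$ and $\tau_j \in \bbC$ we have
\[
\varphi_1^+(g_{p_1,\tau_1}) \cdots \varphi_k^+(g_{p_k,\tau_k})\Omega = \varphi_k^-(g_{p_k,\tau_k - i\pi}) \cdots \varphi_1^-(g_{p_1,\tau_1 - i\pi})\Omega.
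\]
\end{lem}
\begin{proof}
First consider a single field $\varphi$ of conformal dimension $d$.
The function $\zeta(s)/\cosh s = 2e^s/(1-ie^s)^2$ has no zeros or poles in $\bbS$, and both it and its reciprocal are $O(e^{\abs{\Re s}})$ there.
Since $g_{p,\tau}$ is entire and has Gaussian decay in $\bbS$, the formula
\[
H(\zeta(s)) = \big(\zeta(s)/\cosh s\big)^{d-1} g_{p,\tau}(s), \qquad H(\pm 1) = 0,
\]
defines a continuous function on the closed disk, holomorphic in the interior.
Evaluating at $s$ and at $s+i\pi$ for real $s$, we find that on $S^1$
\[
z^{1-d}H = T_d\, g_{p,\tau} - (-1)^d (T_d\, g_{p,\tau-i\pi}) \circ z^{-1}.
\]
Lemma~\ref{lem: vacuum} now gives $\varphi^+(g_{p,\tau})\Omega = \varphi^-(g_{p,\tau-i\pi})\Omega$.

In general, let $A_j = \varphi_j^+(g_{p_j,\tau_j})$ and $B_j = \varphi_j^-(g_{p_j,\tau_j-i\pi})$.
Then $A_j\Omega = B_j\Omega$, and every $A_i$ commutes with every $B_j$ by Lemma~\ref{lem: axioms}.
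Thus
\[
A_1 \cdots A_k\Omega = A_1 \cdots A_{k-1}B_k\Omega = B_k A_1 \cdots A_{k-1}\Omega = \cdots = B_k \cdots B_1\Omega. \qedhere
\]
\end{proof}

We are ready to prove Theorem~\ref{thm: A}.

\begin{thm}\label{thm: main}
Let $\varphi_1, \ldots, \varphi_k \in \cF$ have conformal dimensions $d_j$, let $f_1,\ldots,f_k \in C^\infty(S^1)$ be supported in $I_\pm$, and put
\[
\Phi = \varphi_1(f_1) \cdots \varphi_k(f_k)\Omega, \qquad \Psi = (-1)^{\sum d_j}\varphi_k(f_k \circ z^{-1}) \cdots \varphi_1(f_1 \circ z^{-1})\Omega.
\]
Then $\Phi \in D(\widetilde V_{\pm i\pi})$ and $\widetilde V_{\pm i\pi}\Phi = \Psi$.
In particular, $\cP(I_\pm)\Omega \subset D(\widetilde V_{\pm i\pi})$.
\end{thm}
\begin{proof}
We treat $I_+$ first.
Write $f_j = T_{d_j}u_j$ with $u_j \in C_c^\infty(\bbR)$.
The function $e^{s^2}u_j(s)$ is again smooth and compactly supported, so it equals $\int c_j(p)e^{ips}\,dp$ for a Schwartz function $c_j$.
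In other words,
\begin{equation}\label{eqn: expansion}
u_j(\,\cdot - t) = \int_\bbR c_j(p)\, g_{p,t}\, dp, \qquad t \in \bbR,
\end{equation}
and by \eqref{eqn: packet size} this integral converges absolutely in $\cE$.

Fix $\lambda \in \cD_\cF^*$.
For $\bp = (p_1,\ldots,p_k) \in \bbR^k$ and $\tau \in \bbC$, let
\begin{align}
K(\bp,\tau) &= \lambda\big(\varphi_1^+(g_{p_1,\tau}) \cdots \varphi_k^+(g_{p_k,\tau})\Omega\big) \label{eqn: K plus}\\
&= \lambda\big(\varphi_k^-(g_{p_k,\tau-i\pi}) \cdots \varphi_1^-(g_{p_1,\tau-i\pi})\Omega\big), \label{eqn: K minus}
\end{align}
the two expressions being equal by Lemma~\ref{lem: reflection}.
Each is a continuous multilinear form on $\cE^k$ evaluated on wave packets, so $K$ is continuous, and entire in $\tau$.
We claim that the function required by Definition~\ref{def: V} is
\begin{equation}\label{eqn: formula}
G_\lambda(\tau) = \int_{\bbR^k} c_1(p_1) \cdots c_k(p_k)\, K(\bp,\tau)\, d\bp, \qquad \tau \in \bbS.
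\end{equation}

Choose $n$ so that both multilinear forms are bounded with respect to $\norm{\,\cdot\,}_n$.
Let $t+iy \in \bbS$ and $\sigma = p_1 + \cdots + p_k$.
Applying \eqref{eqn: packet size} once to \eqref{eqn: K plus} and once to \eqref{eqn: K minus}, we obtain
\begin{equation}\label{eqn: key}
\abs{K(\bp,t+iy)} \le C e^{kn\abs{t}} \prod_{j=1}^k (1+\abs{p_j})^n \cdot \min\big\{e^{\sigma y},\, e^{\sigma(y-\pi)}\big\},
\end{equation}
with $C$ independent of $\bp$, $t$ and $y$.
Since $y - \pi \le 0 \le y$, the minimum is at most $1$ whatever the sign of $\sigma$.
The $c_j$ are Schwartz functions, so \eqref{eqn: formula} converges absolutely and locally uniformly on $\bbS$.
Thus $G_\lambda$ is continuous on $\bbS$ and holomorphic in the interior.

To find the boundary values, use \eqref{eqn: K plus} at $\tau = t$ and \eqref{eqn: K minus} at $\tau = t+i\pi$.
In both cases all of the packets are centered at the real point $t$, and \eqref{eqn: expansion} and Lemma~\ref{lem: axioms} give
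\begin{align*}
G_\lambda(t) &= \lambda\big(\varphi_1^+(u_1(\,\cdot - t)) \cdots \varphi_k^+(u_k(\,\cdot - t))\Omega\big) = \lambda(V_t\Phi),\\
G_\lambda(t+i\pi) &= \lambda\big(\varphi_k^-(u_k(\,\cdot - t)) \cdots \varphi_1^-(u_1(\,\cdot - t))\Omega\big) = \lambda(V_t\Psi).
\end{align*}
This proves the theorem for $I_+$.

For $I_-$, let $R = U(r_\pi)$.
The rotation $r_\pi$ exchanges $I_+$ with $I_-$ and commutes with $z \mapsto z^{-1}$, so the case just proven gives $\widetilde V_{i\pi}R\Phi = R\Psi$.
Let $G$ be the corresponding function for the functional $\lambda \circ R$, which lies in $\cD_\cF^*$ by covariance.
As $RV_tR = V_{-t}$, the function $G(-\tau)$ on $-\bbS$ satisfies \eqref{eqn: boundary values}.
\end{proof}

\begin{rem}
The argument of \cite{Ten25} also applies to test functions whose supports reach the endpoints $\pm 1$.
So does the one above, if we let the centers of the packets vary.
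Suppose only that $f_j$ vanishes on $I_-$.
Then it vanishes to all orders at $\pm 1$, and \eqref{eqn: coordinate} shows that $f_j = T_{d_j}u_j$ with $u_j \in \cE$.
Fix $\chi \in C_c^\infty(\bbR)$ with $\int \chi = 1$, and for $q \in \bbR$ write $e^{s^2}\chi(s)u_j(s+q) = \int c_j(p,q)e^{ips}\,dp$.
Integration by parts gives $\abs{c_j(p,q)} \le C_m(1+\abs{p})^{-m}e^{-m\abs{q}}$ for every $m$, and in place of \eqref{eqn: expansion} we have
\[
u_j(\,\cdot - t) = \iint c_j(p,q)\, g_{p,q+t}\, dp\, dq.
\]
Now use the packets $g_{p_j,q_j+\tau}$ in the definition of $K$, and integrate over the $q_j$ as well in \eqref{eqn: formula}.
The only change to \eqref{eqn: key} is a factor $e^{n\sum\abs{q_j}}$, which the $c_j$ absorb.
\end{rem}

\section{Invariant Hermitian forms and the PCT operator}\label{sec: forms}

Suppose now that the theory is involutive in the sense of \cite[\S4]{Ten25}.
We need only the following part of this structure.
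The space $\cD$ carries a nondegenerate Hermitian form, with $\ip{\,\cdot\,,\Phi'} \in \cD_\cF^*$ for every $\Phi' \in \cD$, and an antiunitary involution $\theta$ fixing $\Omega$.
A field $\varphi \in \cF$ of conformal dimension $d$ has adjoint
\begin{equation}\label{eqn: adjoint}
\varphi(f)^* = (-1)^d\, \theta\, \varphi(f \circ z^{-1})\, \theta.
\end{equation}
The operators $V_{\pm i\pi}$ are defined as in Definition~\ref{def: V}, using only the functionals $\lambda = \ip{\,\cdot\,,\Phi'}$.
They are well defined by nondegeneracy, and they extend $\widetilde V_{\pm i\pi}$.
Theorem~\ref{thm: B} now follows just as in \cite{Ten25}.

\begin{thm}[Bisognano-Wichmann property]\label{thm: BW}
If $x \in \cP(I_\pm)$, then $x\Omega \in D(V_{\pm i\pi})$ and $V_{\pm i\pi}x\Omega = \theta x^*\Omega$.
\end{thm}
\begin{proof}
Both sides are linear in $x$, so we may take $x = \varphi_1(f_1) \cdots \varphi_k(f_k)$.
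By \eqref{eqn: adjoint} and $\theta\Omega = \Omega$,
\[
\theta x^*\Omega = (-1)^{\sum d_j}\varphi_k(f_k \circ z^{-1}) \cdots \varphi_1(f_1 \circ z^{-1})\Omega,
\]
and Theorem~\ref{thm: main} identifies this vector with $\widetilde V_{\pm i\pi}x\Omega$.
\end{proof}

\begin{rem}
Tener goes on to deduce the KMS condition, the self-adjointness of $V_{\pm i\pi}$, and Haag duality, and we do not repeat those arguments.
His proof of self-adjointness \cite[Thm.~4.6]{Ten25} calls on the density lemma and the strip estimate once more, in order to know that $e^{-2\tau^2}G_\lambda(\tau)$ vanishes at infinity for a dense set of vectors $\Phi$.
They can be dispensed with there too, because \eqref{eqn: formula} and \eqref{eqn: key} give $\abs{G_\lambda(\tau)} \le C e^{kn\abs{\Re\tau}}$ for every vector $\Phi$ in Theorem~\ref{thm: main}.
\end{rem}

\end{document}
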